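\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sur}{/\!/}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\Tmf}{\mathit{Tmf}}
\newcommand{\Xb}{\overline{X}}
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem*{conv*}{Convention}
\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem*{thm*}{Theorem}

\title{The uniqueness of $\tmf$ among ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a connective $2$-complete ring spectrum with mod $2$ cohomology $\A\sur\A(2)$ is equivalent, as a spectrum, to $\tmf$. The multiplication need only be associative up to homotopy, and need only exist after $K(2)$-localization.
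\end{abstract}

\begin{conv*}
We write $\F$ for $\F_2$, $k$ for its algebraic closure, and $H^*$ for cohomology with coefficients in $\F$. All spectra, wedges and smash products are $2$-completed. A \emph{ring spectrum} is a monoid in the homotopy category; neither commutativity nor higher coherence is assumed. Equivariant spectra are Borel equivariant.
\end{conv*}

\section{Introduction}

Let $\A$ be the mod $2$ Steenrod algebra and $\A(n)$ the Hopf subalgebra generated by $Sq^1,\dots,Sq^{2^n}$. Adams and Priddy \cite{AP} computed the stable Picard group of $\A(1)$ in order to prove a theorem in topology: the spectrum $\mathit{bso}$ is determined by its cohomology. Their argument applies equally to $\mathit{ko}$, whose cohomology is $\A\sur\A(1)$. The obstructions to an equivalence lie in $\ext$ groups over $\A(1)$, and these can be computed because the modules involved are stably sums of invertible modules.

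The spectrum $\tmf$ of topological modular forms has cohomology $\A\sur\A(2)$. Motivated by this parallel, Bhattacharya and Ricka \cite{BR} computed the stable Picard group of $\A(2)$, and Pan and Yan \cite{PY} later treated all $\A(n)$ with $n\geq2$. The corresponding topological question is whether $\tmf$ is determined by its cohomology. The Picard group does not settle it, because the $\A(2)$-module $\A\sur\A(2)$ is not stably a sum of invertible modules. Already its summand in degrees $8,12,14,15$ is indecomposable and not invertible.

Our main result answers the question for ring spectra.

\begin{thm*}[Theorem \ref{thm:main}]
Let $X$ be a bounded below spectrum with $H^*X\cong\A\sur\A(2)$ as $\A$-modules. The following are equivalent:
\begin{enumerate}
\item $X\simeq\tmf$;
\item $X$ admits the structure of a ring spectrum;
\item $L_{K(2)}X$ admits the structure of a ring spectrum;
\item $L_{K(2)}X\simeq L_{K(2)}\tmf$.
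\end{enumerate}
\end{thm*}

No hypothesis is made on the homotopy groups of $X$ or on a formal group. The equivalence in (1) is one of spectra, and it cannot in general be made multiplicative. In fact the theorem implies that $\tmf$ carries uncountably many $E_\infty$-structures, no two of them equivalent even as ring spectra (Corollary \ref{cor:forms}).

The proof avoids $\ext$ groups over $\A(2)$ altogether. In Section \ref{sec:local} we show that a multiplication forces the Morava module of $X$ to be the ring of functions on a homogeneous space of the Morava stabilizer group. The cohomology of $X$ then forces the isotropy group to contain the quaternion group of order $8$, and inverting idempotents gives a $K(2)$-local equivalence with $\tmf$. In Section \ref{sec:descents} we make this equivalence global, using the chain
\[ \Tmf\longrightarrow\Tmf_0(3)\longrightarrow\Tmf_1(3). \]
For $\Tmf_1(3)$ the obstruction vanishes by a computation with invertible modules over an exterior algebra. We descend to $\Tmf_0(3)$ by $C_2$-fixed points, and then to $\Tmf$ by a transfer.

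The closest earlier result is the theorem of Angeltveit and Lind \cite{AL} that $\mathit{BP}\langle n\rangle$ is determined by its cohomology. We use the case $n=2$. The appendix proves the vanishing statement behind it, following their weight argument and the method of \cite{AP}. For $A_\infty$-rings, the use of idempotents in Section \ref{sec:local} could be replaced by Hopkins--Miller obstruction theory. We know of no earlier theorem which recovers the homotopy type of $\tmf$ from its cohomology.

We have not been able to remove the multiplicative hypothesis entirely. For an arbitrary spectrum, the theorem reduces the question to the $K(2)$-local statement (4).

\tableofcontents

\section{Set up}

\begin{de}
A \emph{model} is a bounded below spectrum $X$ with $H^*X\cong\A\sur\A(2)$. It is connective and of finite type, with $\pi_0X\cong\Z_2$. We fix a generator $\iota:S^0\to X$ and denote its cofiber by $\Xb$, which is $7$-connected. A map from $X$ to a ring spectrum is \emph{unital} if it sends $\iota$ to $1$.
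\end{de}

Let $\cE=E(Q_0,Q_1,Q_2)\subset\A(2)$. We abbreviate
\[ T=\Tmf,\qquad T'=\Tmf_0(3),\qquad T''=\Tmf_1(3). \]
For $Y$ one of these, put $Y_1=L_{K(1)}Y$, $Y_2=L_{K(2)}Y$ and $Y_{12}=L_{K(1)}L_{K(2)}Y$. We use the following known facts.

\smallskip\noindent
\textbf{(F1) Level structures} \cite{HL,MM}. There is an $E_\infty$-ring $\Tmf(3)$ with an action of $GL_2(\F_3)$. Its homotopy fixed points for the whole group are $T$, and for the Borel subgroup they are $T'$. The group $C_2$ acts on $T''$ through the automorphism $-1$ of elliptic curves, with homotopy fixed points $T'$ and vanishing Tate construction. Hence $T'_\alpha=(T''_\alpha)^{hC_2}$ for $\alpha\in\{1,2,12\}$. The connective covers of $T$ and $T''$ are $\tmf$ and $\tmf_1(3)$. We have $\pi_*\tmf_1(3)=\Z_2[a_1,a_3]$, corresponding to the curve $y^2+a_1xy+a_3y=x^3$, and $C_2$ negates $a_1$ and $a_3$.

\smallskip\noindent
\textbf{(F2) Cohomology} \cite{LN,Mat}. The spectrum $\tmf$ is a model, and $H^*\tmf_1(3)\cong\A\sur\cE$. There is a complex $\Phi$ with eight cells, all even-dimensional, and an equivalence $\tmf\wedge\Phi\simeq\tmf_1(3)$ which is the unit map on the bottom cell.

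\smallskip\noindent
\textbf{(F3) Fracture} \cite{Beh,HL}. Each $Y\in\{T,T',T''\}$ is the pullback of $Y_1\to Y_{12}\leftarrow Y_2$. So there is an exact sequence
\begin{equation}\label{eq:MV}
[\Xb,Y_1]\oplus[\Xb,Y_2]\to[\Xb,Y_{12}]\xrightarrow{\partial}[\Xb,\Sigma Y]\to[\Xb,\Sigma Y_1]\oplus[\Xb,\Sigma Y_2].
\end{equation}
With $\sigma=a_3/a_1^3$, we have $\sigma^{-1}\in\pi_0T''_2$ and
\[ \pi_*T''_1=\Z_2[\sigma]^\wedge_2[a_1^{\pm1}],\qquad \pi_*T''_{12}=\Z_2((\sigma^{-1}))^\wedge_2[a_1^{\pm1}]. \]

\smallskip\noindent
\textbf{(F4) Lubin--Tate theory} \cite{Beh,DH,GH}. Let $E$ be the Lubin--Tate spectrum of the formal group of $y^2+y=x^3$ over $k$, and let $\fm\subset\pi_0E$ be the maximal ideal. The automorphism group $\bS$ of this formal group acts on $E$ by $E_\infty$-maps. It is the unit group of the maximal order in the quaternion division algebra $\mathbb D$ over $\mathbb Q_2$. It contains the automorphism group $G_{24}=Q_8\rtimes C_3$ of the curve, with center $C_2$. We have $\bS=P\rtimes C_3$, where $P$ is a pro-$2$ group acting trivially on $k=\pi_0E/\fm$.

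Write $C(-,-)$ for continuous functions and $\bW$ for the spherical Witt vectors of $k$. Then
\[ \pi_*L_{K(2)}(E\wedge\tmf_1(3))\cong C(\bS/C_3,\pi_*E), \]
\[ E^{hG_{24}}\simeq L_{K(2)}(T\wedge\bW),\qquad E^{hC_3}\simeq L_{K(2)}(T''\wedge\bW), \]
and the last equivalence is $C_2$-equivariant. The unit of $\bW$ splits off and $3$ is invertible. It follows that $T_2\to E^{hQ_8}$ has a retraction, and that $T''_2$ is a $C_2$-equivariant retract of $E$.

\smallskip\noindent
\textbf{(F5) Homotopy fixed point spectral sequences.} For $H\subset G_{24}$, the spectral sequence of any $H$-equivariant $E$-module has a horizontal vanishing line on some page \cite{MM,MNN}. The map $\pi_0E^{hC_2}\to\pi_0E$ is onto \cite{HS}. For $B=T''_1$ or $T''_{12}$, we have
\[ H^*(C_2;\pi_*B)=\pi_0B[a_1^{\pm2},\eta]/(2\eta), \]
where $\eta\in H^1(C_2;\pi_2B)$ is a permanent cycle and $d_3(a_1^2)=\eta^3$ \cite{MR}.

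\smallskip\noindent
\textbf{(F6) Height one.} Let $B,B'\in\{T''_1,T''_{12}\}$. By Landweber exactness, the ring $\pi_*L_{K(1)}(B\wedge B')$ is even and torsion free. Its degree zero part is the completed coordinate ring of the scheme of isomorphisms between the two formal groups. By Lazard's theorem \cite[A2.2]{Rav}, its reduction mod $2$ is the union of a sequence of faithfully flat finite \'etale extensions of $\pi_0B/2\otimes\pi_0B'/2$.

\smallskip
The cohomology of a model enters through the next proposition.

\begin{pro}\label{pro:BP2}
Let $X$ be a model.
\begin{enumerate}
\item There is an equivalence $X\wedge\Phi\simeq\tmf_1(3)$ sending $\iota$ on the bottom cell to $1$.
\item $[\Xb,\Sigma T'']=0$.
\item If there is a unital map $X\to T$, then $X\simeq\tmf$.
\end{enumerate}
\end{pro}

\begin{proof}
For $U$ connective of finite type, consider the Adams spectral sequence
\[ \ext_\cE^{s,t}(\F,H^*U)\Longrightarrow[\Sigma^{t-s}U,\tmf_1(3)]. \]
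It converges completely, because the groups involved are profinite.

By (F2), $H^*(X\wedge\Phi)\cong H^*\tmf\otimes H^*\Phi\cong\A\sur\cE$. For $U=X\wedge\Phi$, the column $t-s=-1$ vanishes by Proposition \ref{pro:ext}. So the isomorphism on cohomology is realized by a map, and rescaling this map gives (1).

The algebra $\cE$ acts trivially on $H^*\Phi$, so $H^*\Xb$ is an $\cE$-module summand of $\A\sur\cE$. The same column therefore vanishes for $U=\Xb$, and $[\Xb,\Sigma\tmf_1(3)]=0$. Since $\Xb$ is $7$-connected, this gives (2).

A unital map $X\to T$ lifts to the connective cover $\tmf$. On cohomology the lift preserves the generator of the cyclic module $\A\sur\A(2)$. It is thus onto, and hence bijective. This gives (3).
\end{proof}

\section{The $K(2)$-local case}\label{sec:local}

\begin{pro}\label{pro:local}
Let $X$ be a model such that $L_{K(2)}X$ is a ring spectrum. Then there is a unital map $f:X\to T_2$ which is a $K(2)$-equivalence.
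\end{pro}

For any model $X$, put
\[ L=L_{K(2)}(E\wedge X),\qquad V=V(X)=\pi_0L/\fm,\qquad W=E_0\Phi/\fm. \]
Both $V$ and $W$ are $k$-linear representations of $P$, and $\dim W=8$. A representation is \emph{smooth} if every vector has an open stabilizer. A nonzero smooth representation of a pro-$2$ group has nonzero invariants.

\begin{lemma}\label{lem:V}
The $\pi_*E$-module $\pi_*L$ is even and pro-free, and $V\otimes W\cong C(P,k)$. The representation $V$ is smooth, and $V^P$ is one-dimensional, spanned by $\iota$.
\end{lemma}

\begin{proof}
The $E$-module $E\wedge\Phi$ is free on even generators. So $L$ is a retract of $L\wedge\Phi$, and $\pi_0(L\wedge\Phi)/\fm=V\otimes W$. By Proposition \ref{pro:BP2} and (F4), $\pi_*(L\wedge\Phi)\cong C(\bS/C_3,\pi_*E)$. This module is even and pro-free, hence so is its retract $\pi_*L$ \cite[Appendix A]{HoS}. The group $P$ acts simply transitively on $\bS/C_3$, which gives the isomorphism. The bottom cell of $\Phi$ embeds $V$ in $C(P,k)$ and sends $\iota$ to the constant function $1$. The last sentence of the lemma follows.
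\end{proof}

\begin{lemma}\label{lem:functions}
Suppose that $L_{K(2)}X$ is a ring spectrum. Then $V\cong C(P/Q,k)$ as a $P$-algebra, where $Q$ is conjugate in $\bS$ to $Q_8$. The ring $\pi_*L$ is commutative, and each idempotent of $V$ lifts to a unique idempotent of $\pi_0L$.
\end{lemma}

\begin{proof}
The group $P$ acts on the associative $k$-algebra $V$ by automorphisms, and $V^P=k\cdot1$. For $U\subset P$ open and normal, the subalgebra $V^U$ is finite dimensional, because $V$ embeds in $C(P,k)$. Its Jacobson radical is $P$-stable and does not contain $1$. So the radical has no nonzero invariants, and is zero. Thus $V^U$ is a product of matrix algebras.

Since $V^P=k$, the group $P/U$ permutes the factors transitively, and the stabilizer of a factor $M_n(k)$ fixes only the scalars in that factor. This stabilizer acts through a finite $2$-subgroup of $PGL_n(k)$. As $k^\times$ is uniquely $2$-divisible, the subgroup lifts to a $2$-subgroup of $GL_n(k)$, which is unitriangular in some basis. It then fixes the matrix unit $e_{1n}$, so $n=1$. Taking the union over $U$ gives $V\cong C(P/Q,k)$ for a closed subgroup $Q$.

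Now $V\otimes W$ is coinduced from the restriction of $W$ to $Q$. By Shapiro's lemma and Lemma \ref{lem:V},
\[ H^*(Q;W)\cong H^*(P;C(P,k))=k, \]
concentrated in degree zero. So $W$ is an injective smooth representation of the pro-$2$ group $Q$, with one-dimensional socle. Hence $W\cong C(Q,k)$ and $|Q|=8$.

A subgroup of order $8$ in $\mathbb D^\times$ has a unique involution, so it is cyclic or quaternion. It is not cyclic, since $\mathbb Q_2(\zeta_8)$ has degree $4$. By the Skolem--Noether theorem, $Q$ is conjugate to $Q_8$ in $\mathbb D^\times$. The uniformizer $1+i$ normalizes $Q_8$, so the conjugating element can be taken in $\bS$.

Finally, $\pi_0L$ is an $\fm$-adically complete $\pi_0E$-algebra. Choose successively finer clopen partitions of $P/Q$ which generate the topology. Lift their characteristic functions, one partition at a time, to compatible systems of orthogonal idempotents. These generate a dense commutative $\pi_0E$-subalgebra. So $\pi_0L$ is commutative, and lifts of idempotents are unique. Since $\pi_*L$ is obtained from $\pi_0L$ by adjoining a central unit of degree $2$, it is commutative too.
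\end{proof}

\begin{lemma}\label{lem:idem}
In the situation of Lemma \ref{lem:functions}, let $H\subset Q$. Every $H$-invariant idempotent of $V$ is the image of an element of $\pi_0L^{hH}$.
\end{lemma}

\begin{proof}
The idempotent lift $e\in\pi_0L$ is $H$-invariant, by uniqueness. The multiplication on $L$ is $H$-equivariant, because $H$ acts trivially on $L_{K(2)}X$. So the homotopy fixed point spectral sequence is multiplicative, and $e$ is central in it. If $e$ survives to the $r$th page, then $d_re=d_r(e^2)=2e\,d_re$. Multiplying by $e$ gives $e\,d_re=0$, and hence $d_re=0$. By the vanishing line in (F5), the permanent cycle $e$ lifts to $\pi_0L^{hH}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:local}]
The identity coset $z_0\in P/Q$ is fixed by $Q$. Choose a decreasing basis of $Q$-stable clopen neighborhoods of $z_0$. By Lemma \ref{lem:idem}, their characteristic functions come from elements $e_n\in\pi_0L^{hQ}$, which we take to lift the corresponding idempotents of $\pi_0L$. Multiplication by $e_n$ is a $Q$-equivariant self-map of $L$. Put
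\[ L'=L_{K(2)}\operatorname{hocolim}\big(L\xrightarrow{e_1}L\xrightarrow{e_2}L\to\cdots\big). \]

We claim that the equivariant map $E\to L\to L'$ is an equivalence. Let $M$ be a generalized Moore spectrum with $E_*M=\pi_*E/J$, where $J=(2^a,v_1^b)$. By the preceding lemmas, $\pi_*(L\wedge M)=\pi_*L/J$ is the module of locally constant functions $P/Q\to\pi_*E/J$. The colimit along the $e_n$ is its stalk at $z_0$, which is $\pi_*E/J$. So $E\wedge M\to L'\wedge M$ is an equivalence, and the claim follows.

The composite $X\to L\to L'\simeq E$ is equivariant for the trivial action on $X$. It therefore defines a map $g:X\to E^{hQ}\simeq E^{hQ_8}$. In $V$, the class $\iota$ is a nonzero constant function. So $g\iota$ is a unit in $\pi_0E$, and hence in $\pi_0E^{hQ_8}$. Multiply $g$ by the inverse of this unit and compose with the retraction of (F4). This gives a unital map $f:X\to T_2$.

Since $T_2=L_{K(2)}\tmf$, the map $f$ induces a map $V(X)\to V(\tmf)$ preserving $\iota$. Tensoring with $W$ gives an endomorphism of $C(P,k)$ which is nonzero on the invariants, and so is injective. The representation $C(P,k)$ is injective and indecomposable, so this endomorphism is bijective. Thus $V(X)\cong V(\tmf)$. As both Morava modules are pro-free, $f$ is a $K(2)$-equivalence.
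\end{proof}

\section{Two descents to $\tmf$}\label{sec:descents}

Until Theorem \ref{thm:main}, let $X$ be a model with a unital $K(2)$-equivalence $f:X\to T_2$. We give $L_{K(2)}X$ the ring structure of $T_2$. The first descent compares maps into $T'$ with maps into $T''$. We treat the $K(2)$-local and $K(1)$-local parts separately.

\begin{lemma}\label{lem:two}
The map $[\Xb,T'_2]\to[\Xb,T''_2]$ is onto.
\end{lemma}

\begin{proof}
The subgroup $C_2\subset Q$ is central in $P$, so it acts trivially on $V=C(P/Q,k)$. Choose a basis of $V$ consisting of idempotents and containing $1$. By Lemma \ref{lem:idem}, each basis element lifts to $\pi_0L^{hC_2}$. We take $\iota$ as the lift of $1$. The lifts define an equivariant $E$-module map $L_{K(2)}\bigvee E\to L$, which is an equivalence because $\pi_*L$ is pro-free.

Consequently $F(\Xb,E)$ is equivariantly a product of copies of $E$. By (F5), the map $\pi_0F(\Xb,E)^{hC_2}\to\pi_0F(\Xb,E)$ is onto. This property passes to the equivariant retract $T''_2$ of $E$.
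\end{proof}

\begin{lemma}\label{lem:one}
There is a unital map $X\to T'_1$. For $\alpha\in\{1,12\}$, the map $[\Xb,T'_\alpha]\to[\Xb,T''_\alpha]$ is bijective.
\end{lemma}

\begin{proof}
Put $B=T''_1$ and $N=L_{K(1)}(B\wedge X)$. We show that $N$ is equivariantly a $K(1)$-local wedge of copies of $B$.

\emph{Step 1: the homotopy of $N$.} As a $B$-module, $N$ is a retract of $N\wedge\Phi$. By Proposition \ref{pro:BP2}, $N\wedge\Phi\simeq L_{K(1)}(B\wedge B)$. So (F6) shows that $\pi_*N$ is even and torsion free. It also shows that $\pi_0N/2$ is projective over $\F[\sigma]$, and that $\iota$ generates a free summand. Since $\F[\sigma]$ is a principal ideal domain, $\pi_0N/2$ has a basis containing $\iota$.

\emph{Step 2: an embedding.} The composite $X\xrightarrow{f}T_2\to T''_2$ is equivariant for the trivial action on $X$. It induces an equivariant map
\[ N\longrightarrow N'=L_{K(1)}(B\wedge T''_{12}), \]
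where $C_2$ acts diagonally on $N'$. We claim that this map is injective on $\pi_0/2$.

Forgetting the action, the map $X\to T''_2$ factors as
\[ X\to X\wedge\Phi\xrightarrow{f\wedge\Phi}T_2\wedge\Phi\simeq T''_2. \]
The first map becomes a split injection after smashing with $B$. The second is a $K(2)$-localization of $X\wedge\Phi\simeq\tmf_1(3)$. By (F6), its effect on $\pi_0L_{K(1)}(B\wedge-)/2$ is, up to isomorphism, the base change of a flat $\F[\sigma]$-algebra along $\F[\sigma]\subset\F((\sigma^{-1}))$. This proves the claim. Both groups are torsion free and $2$-complete, so $\pi_0N\to\pi_0N'$ is injective as well.

\emph{Step 3: the action and the first differential.} On the scheme of isomorphisms in (F6), the diagonal action is $\phi\mapsto[-1]\circ\phi\circ[-1]=\phi$. So $C_2$ acts trivially on $\pi_0N'$, and hence on $\pi_0N$. For $N_0$ any of $N$, $N'$, $T''_1$, $T''_{12}$, the homotopy fixed point spectral sequence therefore begins with
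\[ H^*(C_2;\pi_*N_0)=\pi_0N_0[a_1^{\pm2},\eta]/(2\eta). \]
The first possible differential on $\pi_0N_0$ is
\[ d_3:\pi_0N_0\longrightarrow H^3(C_2;\pi_2N_0)\cong\pi_0N_0/2. \]
We show that it vanishes in all four cases. When $N_0$ is a ring, it is a derivation of $\pi_0N_0/2$.

By (F4) and (F5), the class $\sigma^{-1}\in\pi_0T''_2$ is a permanent cycle. It generates $\F((\sigma^{-1}))$ over the subfield of squares, so $d_3$ vanishes on $\pi_0T''_{12}$. Then it vanishes on $\pi_0T''_1$, by injectivity mod $2$. The ring $\pi_0N'/2$ is a union of \'etale algebras over $\pi_0T''_1/2\otimes\pi_0T''_{12}/2$, so $d_3$ vanishes on $\pi_0N'$. By Step 2, it vanishes on $\pi_0N$.

\emph{Step 4: conclusion.} For $m\in\pi_0N_0$, the Leibniz rule and (F5) now give
\[ d_3(m\,a_1^{2i}\eta^n)=i\,m\,a_1^{2i-2}\eta^{n+3}. \]
So the fourth page vanishes in filtrations at least $3$ and in stem $-1$. In stem $0$ it is $\pi_0N_0$, in filtration $0$. Hence
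\begin{equation}\label{eq:pi0}
\pi_0N_0^{hC_2}\xrightarrow{\ \cong\ }\pi_0N_0.
\end{equation}
Lift the basis of Step 1 to $\pi_0N^{hC_2}$, using $\iota$ for itself. This gives an equivariant $B$-module equivalence $L_{K(1)}\bigvee B\simeq N$. For $\alpha\in\{1,12\}$, it follows that $F(\Xb,T''_\alpha)$ is equivariantly a product of copies of $T''_\alpha$, and that $F(X,T''_\alpha)\to T''_\alpha$ has an equivariant section. The lemma follows from \eqref{eq:pi0}.
\end{proof}

\begin{pro}\label{pro:first}
The map $[\Xb,T'_1]\oplus[\Xb,T'_2]\to[\Xb,T'_{12}]$ is onto.
\end{pro}

\begin{proof}
Let $w\in[\Xb,T'_{12}]$. By Proposition \ref{pro:BP2}(2) and \eqref{eq:MV}, its image in $[\Xb,T''_{12}]$ comes from $[\Xb,T''_1]\oplus[\Xb,T''_2]$. By Lemmas \ref{lem:two} and \ref{lem:one}, the two components lift to $[\Xb,T'_1]$ and $[\Xb,T'_2]$. The image of these lifts is $w$, because $[\Xb,T'_{12}]\to[\Xb,T''_{12}]$ is injective.
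\end{proof}

The second descent uses the transfer $\tr:T'\to T$ for the Borel subgroup of $GL_2(\F_3)$. It is a map of $T$-modules, and we use the same name for its localizations. By \eqref{eq:pi0}, we may regard $\sigma$ as an element of $\pi_0T'_1$.

\begin{lemma}\label{lem:transfer}
The element $\tr(\sigma)\in\pi_0T_1$ is a unit. Hence $\tr:T'_{12}\to T_{12}$ has a section, and there is a map $T'_1\to T_1$ sending $1$ to $1$.
\end{lemma}

\begin{proof}
The image of $\tr(\sigma)$ in $\pi_0L_{K(1)}\Tmf(3)$ is the sum of the four translates of $\sigma$ by coset representatives of the Borel subgroup. The $j$-invariant of $y^2+a_1xy+a_3y=x^3$ satisfies
\[ j^{-1}=\frac{\sigma^3(1-27\sigma)}{(1-24\sigma)^3}\equiv\sigma^4+\sigma^3\pmod 2. \]
In characteristic $2$, the function field of level $3$ is Galois over $\F(j)$ with group $PGL_2(\F_3)$. The fixed field of the Borel subgroup is $\F(\sigma)$. So, mod $2$, the four translates are the four roots of $Z^4+Z^3+j^{-1}$, and their sum is $1$.

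Thus $\tr(\sigma)$ maps to $1$ in the subring $\pi_0T''_1/2=\F[\sigma]$. Multiplication by $\tr(\sigma)$ is therefore an equivalence of $T''_1\simeq T_1\wedge\Phi$. Since $\Phi$ has type $0$, it is an equivalence of $T_1$. The required section is $x\mapsto\sigma\,\tr(\sigma)^{-1}x$, and the required map is $x\mapsto\tr(\sigma)^{-1}\tr(\sigma x)$.
\end{proof}

\begin{thm}\label{thm:main}
For a model $X$, the following are equivalent:
\begin{enumerate}
\item $X\simeq\tmf$;
\item $X$ admits the structure of a ring spectrum;
\item $L_{K(2)}X$ admits the structure of a ring spectrum;
\item $L_{K(2)}X\simeq L_{K(2)}\tmf$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2) and (4), and each of these implies (3). Assume (3). Proposition \ref{pro:local} gives a unital $K(2)$-equivalence $X\to T_2$, so the results of this section apply.

The obstruction to a unital map $X\to T$ is the composite
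\[ o:\Xb\longrightarrow S^1\longrightarrow\Sigma T. \]
Its image in $[\Xb,\Sigma T_2]$ is zero, since there is a unital map $X\to T_2$. Its image in $[\Xb,\Sigma T_1]$ is zero as well, since Lemmas \ref{lem:one} and \ref{lem:transfer} give a unital map $X\to T_1$. By \eqref{eq:MV}, $o=\partial w$ for some $w\in[\Xb,T_{12}]$.

By Lemma \ref{lem:transfer}, $w=\tr(w')$ with $w'\in[\Xb,T'_{12}]$. By Proposition \ref{pro:first}, $w'$ comes from $[\Xb,T'_1]\oplus[\Xb,T'_2]$. The transfer commutes with the maps in the fracture square, so $w$ comes from $[\Xb,T_1]\oplus[\Xb,T_2]$. Hence $o=0$, and Proposition \ref{pro:BP2}(3) gives $X\simeq\tmf$.
\end{proof}

We finish by showing that the multiplication itself is not unique. For $z\in\Z_2^\times$, Davies \cite{Dav} constructs an $E_\infty$-map $\psi^z:\tmf\to\tmf$. Its $K(2)$-localization is induced by the central element $z\in\bS$.

\begin{cor}\label{cor:forms}
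There are $E_\infty$-rings $R_z$, for $z\in\Z_2^\times$, each equivalent to $\tmf$ as a spectrum, such that $R_z$ and $R_{z'}$ are inequivalent as ring spectra unless $z'=\pm z$.
\end{cor}

\begin{proof}
Let $\varphi$ be the Frobenius of $k$. It acts on $\bW$, and it acts on $E$ because the curve is defined over $\F$. Let $R_z$ be the homotopy equalizer of the identity and $\psi^z\wedge\varphi$ on $\tmf\wedge\bW$. The map $\psi^z$ is the identity on the cyclic module $H^*\tmf$. The map $1-\varphi:k\to k$ is onto, with kernel $\F$. So $H_*R_z\cong H_*\tmf$, and $R_z\simeq\tmf$ by Theorem \ref{thm:main}.

The group $\bS\rtimes\mathrm{Gal}(k/\F)$ acts on the set of $k$-algebra maps $V(R_z)\to k$. This set with its action depends only on the ring spectrum $R_z$. The composite $R_z\to\tmf\wedge\bW\to E$ gives a point fixed by $G_{24}$ and by $z\varphi$. By Lemma \ref{lem:functions}, $P$ acts transitively with stabilizers of order $8$. So the stabilizer of this point in $\bS$ is exactly $G_{24}$.

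If $R_z\simeq R_{z'}$ as ring spectra, then $z'\varphi$ fixes the translate of this point by some $g\in\bS$. This gives
\[ z'z^{-1}\,g^{-1}(\varphi g\varphi^{-1})\in G_{24}. \]
The reduced norm is trivial on $G_{24}$ and is invariant under conjugation by $\varphi$. Taking reduced norms gives $(z'/z)^2=1$.
\end{proof}

\appendix
\section{A vanishing extension group}

\begin{pro}[compare \cite{AL}]\label{pro:ext}
For all $s\geq0$, we have $\ext_\cE^{s,s-1}(\F,\A\sur\cE)=0$.
\end{pro}

\begin{proof}
Put $M=\A\sur\cE$ and $\Lambda=E(Q_1,Q_2)$. There is an exact sequence
\[ \ext_\cE^{s-1,t-1}(\F,M)\xrightarrow{v_0}\ext_\cE^{s,t}(\F,M)\longrightarrow\ext_\Lambda^{s,t}(\F,M). \]
By induction on $s$, it suffices to show that $\ext_\Lambda^{s,s-1}(\F,M)=0$. For $s=0$ this holds because $M$ is zero in degree $1$. Assume from now on that $s\geq1$.

The dual of $M$ is $\F[\zeta_1^2,\zeta_2^2,\zeta_3^2,\zeta_4,\zeta_5,\dots]$, where $|\zeta_n|=2^n-1$. For $j=1,2$, the operation $Q_j$ acts as the derivation which kills the first three generators and sends $\zeta_n$ to $\zeta_{n-j-1}^{2^{j+1}}$ for $n\geq4$. This is a Koszul complex on a regular sequence, so both Margolis homologies are concentrated in even degrees. Give $\zeta_n$ weight $2^{n-1}$. Both operations preserve weight, so $M=\bigoplus_{w\geq0}M_w$ as a $\Lambda$-module. Here $M_w$ is finite dimensional and lies in degrees between $w$ and $2w$.

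By the classification of modules over an exterior algebra on two generators \cite[Chapter 18]{Mar}, a non-free indecomposable finite $\Lambda$-module is of one of two kinds. Either it is invertible, and stably of the form $\Sigma^a\Omega^b\F$, or it has two Margolis homology classes in degrees of opposite parity. Only the first kind occurs in $M_w$.

The $Q_1$- and $Q_2$-homologies of $\Sigma^a\Omega^b\F$ lie in degrees $d_1=a+3b$ and $d_2=a+7b$. For a summand of $M_w$, both degrees are even and lie between $w$ and $2w$. Hence
\[ a+b=d_1-2b=\tfrac12(3d_1-d_2) \]
is even and nonnegative. In terms of Tate cohomology,
\[ \ext_\Lambda^{s,s-1}(\F,\Sigma^a\Omega^b\F)=\widehat{\ext}{}_\Lambda^{\,s-b,\,s-1+a}(\F,\F). \]
The right side lies in the stem $a+b-1$, which is odd and at least $-1$. The Tate cohomology of $\Lambda$ consists of $\F[v_1,v_2]$, in even stems, and its dual, in the stems $-9-2i-6j$ with $i,j\geq0$. So the group vanishes.
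\end{proof}

\begin{thebibliography}{MNN}
\bibitem[AL]{AL} V. Angeltveit and J. Lind, \emph{Uniqueness of $BP\langle n\rangle$}, J. Homotopy Relat. Struct. 12 (2017).
\bibitem[AP]{AP} J. F. Adams and S. B. Priddy, \emph{Uniqueness of $BSO$}, Math. Proc. Cambridge Philos. Soc. 80 (1976).
\bibitem[Beh]{Beh} M. Behrens, \emph{The construction of tmf}, in Topological Modular Forms, Math. Surveys Monogr. 201 (2014).
\bibitem[BR]{BR} P. Bhattacharya and N. Ricka, \emph{The stable Picard group of $\A(2)$}, arXiv:1702.01493.
\bibitem[Dav]{Dav} J. M. Davies, \emph{Constructing and calculating Adams operations on dualisable topological modular forms}, arXiv preprint.
\bibitem[DH]{DH} E. Devinatz and M. Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology 43 (2004).
\bibitem[GH]{GH} P. Goerss and M. Hopkins, \emph{Moduli spaces of commutative ring spectra}, in Structured Ring Spectra, London Math. Soc. Lecture Note Ser. 315 (2004).
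\bibitem[HL]{HL} M. Hill and T. Lawson, \emph{Topological modular forms with level structure}, Invent. Math. 203 (2016).
\bibitem[HoS]{HoS} M. Hovey and N. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. 139 (1999).
\bibitem[HS]{HS} J. Hahn and X. D. Shi, \emph{Real orientations of Lubin--Tate spectra}, Invent. Math. 221 (2020).
\bibitem[LN]{LN} T. Lawson and N. Naumann, \emph{Strictly commutative realizations of diagrams over the Steenrod algebra and topological modular forms at the prime 2}, Int. Math. Res. Not. (2014).
\bibitem[Mar]{Mar} H. R. Margolis, \emph{Spectra and the Steenrod Algebra}, North-Holland, 1983.
\bibitem[Mat]{Mat} A. Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. 18 (2016).
\bibitem[MM]{MM} A. Mathew and L. Meier, \emph{Affineness and chromatic homotopy theory}, J. Topol. 8 (2015).
\bibitem[MNN]{MNN} A. Mathew, N. Naumann and J. Noel, \emph{Derived induction and restriction theory}, Geom. Topol. 23 (2019).
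\bibitem[MR]{MR} M. Mahowald and C. Rezk, \emph{Topological modular forms of level 3}, Pure Appl. Math. Q. 5 (2009).
\bibitem[PY]{PY} J. Pan and R. Yan, \emph{The stable Picard group of $A(n)$}, arXiv:2212.09985.
\bibitem[Rav]{Rav} D. Ravenel, \emph{Complex Cobordism and Stable Homotopy Groups of Spheres}, Academic Press, 1986.
\end{thebibliography}

\end{document}
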